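\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{slem}{Lemma}[subsection]
\newtheorem{sprop}[slem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{sdefn}[slem]{Definition}

\newcommand{\supp}{\textnormal{\textsf{supp}}}
\newcommand{\rep}{\textnormal{\textsf{rep}}}
\newcommand{\pat}{\textnormal{\textsf{pat}}}
\newcommand{\tail}{\textnormal{\textsf{tail}}}
\newcommand{\gap}{\textnormal{\textsf{gap}}}
\newcommand{\sk}{\textnormal{\textsf{sk}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

\title[Repetition and patterns]{Repetition and patterns in permutations and Weyl groups}
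\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tenner bounded the number of repeated letters in a reduced decomposition of a permutation by its number of 321- and 3412-patterns, with equality characterized by ten further patterns. We give an exact alternating pattern formula for the number of repeated letters. Every truncation of it is a bound, with equality characterized by explicit patterns, and the first truncation is Tenner's theorem. We also extend her inequality to all finite Weyl groups. In simply laced type, we prove that equality holds exactly when the pattern occurrences form a forest, and that this is decided by patterns of rank at most five. This rank is optimal.
\end{abstract}

\maketitle

\section{Introduction}

An element $w$ of a Coxeter group may have many reduced decompositions, but they all have the same length and use the same letters. The number $\rep(w)$ of letters that repeat an earlier one therefore depends only on $w$. For permutations, this statistic is closely tied to pattern containment.

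Tenner showed that $\rep(w)=0$ exactly when $w$ avoids $321$ and $3412$ \cite{patt-bru}, and Daly showed that $\rep(w)=1$ exactly when these two patterns occur once in total \cite{daly}. The main theorem of \cite{repetition} contains both results. It says that $\rep(w)$ is at most the number of $321$- and $3412$-patterns in $w$, with equality if and only if $w$ avoids
$$\Phi=\{4321, 34512, 45123, 35412, 43512, 45132, 45213, 53412, 45312, 45231\}.$$
Recently, Tenner and Vatter identified $\rep(w)$ with the cyclomatic number of the inversion graph, rederived the inequality from the fact that induced cycles span the cycle space, and discussed when it is sharp \cite{tenner-vatter}. For other Weyl groups, Gao and H\"anni characterized the case $\rep(w)=0$ by avoidance of root system patterns \cite{gao-hanni}.

We strengthen Tenner's theorem in two ways. First, the patterns in $\Phi$ do more than detect strict inequality: their number of occurrences is the second term of an exact formula for $\rep(w)$ (Theorem~\ref{thm:formula}). This formula is the pattern expansion of $\rep$, in the sense of Br\"and\'en and Claesson \cite{branden-claesson} (see also \cite{cdt}). We show that its partial sums are alternately upper and lower bounds, and we determine when each one is attained.

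Second, the theorem holds in every finite simply laced Weyl group, once one pattern of type $D_4$ is counted along with $321$ and $3412$ (Theorem~\ref{thm:ADE}). Equality has a structural characterization, and it is also characterized by avoiding $\Phi$ and certain patterns of types $D_4$ and $D_5$. The proof is uniform and uses no computer. Folding then gives the inequality in all finite Weyl groups, and we settle the case of equality for signed permutations and for affine permutations. We do not work out equality in types $F_4$ and $G_2$, and we do not treat noncrystallographic groups.

Section~\ref{section:definitions} fixes terminology and Section~\ref{section:main} states the two theorems. The tools are developed in Section~\ref{section:preliminaries}, and Section~\ref{section:proofs} contains the proofs and corollaries.

\section{Definitions}\label{section:definitions}

We refer to \cite{bjorner-brenti} and \cite{humphreys} for standard facts about Coxeter groups and root systems. All vector spaces are over $\Q$.

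\begin{defn}
Let $\ell(w)$ be the length of $w$, and let $\supp(w)$ be the set of letters in a reduced decomposition of $w$. Set $\rep(w)=\ell(w)-|\supp(w)|$.
\end{defn}

For $w\in\Sym_n$, the letter $s_i$ is missing from $\supp(w)$ exactly when $w$ preserves $\{1,\dots,i\}$. We write $w|_I$ for the pattern that $w$ forms on a set $I$ of positions, and $[p](w)$ for the number of $I$ with $w|_I=p$. The \emph{skew components} of a permutation are the pieces obtained by cutting it wherever all entries to the left exceed all entries to the right.

\begin{defn}
Let $\sk(p)$ be the number of skew components of $p$ having at least two entries. For $d\ge0$, set
$$\pat_d(w)=[(d+1)\,d\cdots1](w)+\sum_{\substack{p\in\Sym_{d+2}\\ \sk(p)\ge2}}\big(\sk(p)-1\big)\,[p](w),$$
and let $\Phi_d$ be the set of patterns appearing on the right. Finally, set
$$\tail_d(w)=\pat_d(w)-\pat_{d+1}(w)+\pat_{d+2}(w)-\cdots.$$
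\end{defn}

\begin{ex}
For $w\in\Sym_n$ we have $\pat_0(w)=n$, $\pat_1(w)=\ell(w)$, and $\pat_2(w)=[321](w)+[3412](w)$. The elements of $\Sym_5$ with $\sk\ge2$ are
\begin{gather*}
345|12,\quad 354|12,\quad 435|12,\quad 45|123,\quad 45|132,\quad 45|213,\\
5|34|12,\quad 45|3|12,\quad 45|23|1.
\end{gather*}
Thus $\Phi_3=\Phi$, and $\pat_3$ counts the occurrences of Tenner's ten patterns.
\end{ex}

Now let $W$ be a finite simply laced Weyl group, possibly reducible, with simple reflections $S$. Let $R$ be its root system, spanning a space $V$, with positive roots $R^+$ and simple roots $\alpha_s$. The roots are the vectors of squared length $2$ in the root lattice. Roots $\beta\ne\pm\gamma$ have $(\beta,\gamma)\in\{-1,0,1\}$, and $\beta+\gamma$ is a root exactly when $(\beta,\gamma)=-1$.

The \emph{inversion set} of $w$ is $N(w)=\{\beta\in R^+:w^{-1}\beta\notin R^+\}$. Both $N(w)$ and $R^+\setminus N(w)$ are closed under those sums of two elements that are roots. If $w=r_1\cdots r_\ell$ is reduced, then $N(w)$ consists of the $\ell$ distinct roots
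\begin{equation}\label{eqn:roots}
\beta_k=r_1\cdots r_{k-1}\alpha_{r_k}.
\end{equation}

We use the patterns of Billey and Postnikov \cite{billey-postnikov}.

\begin{defn}
A \emph{flat} is a subspace $X$ spanned by roots. The root system $R\cap X$ has positive roots $R^+\cap X$, and its Weyl group has a unique element $w|_X$ with inversion set $N(w)\cap X$. This is a \emph{pattern} of $w$, of \emph{rank} $\dim X$, and $X$ is an \emph{occurrence} of it. Patterns are taken up to isomorphism of Dynkin diagrams.
\end{defn}

\begin{defn}
For $q\in\{1,2,3\}$, consider the Dynkin diagram with a center $s$ and leaves $t_1,\dots,t_q$, which has type $A_2$, $A_3$, or $D_4$. Let $\pi_q=s\,t_1\cdots t_q\,s$. A \emph{cell} of $w$ is a set $N(w)\cap X$, where $X$ is an occurrence of some $\pi_q$. Let $\pat(w)$ be the number of cells of $w$, and set
$$\gap(w)=\pat(w)-\rep(w).$$
\end{defn}

The $\pi_q$ are the simply laced patterns of \cite{gao-hanni}. Since $\pi_1=321$ and $\pi_2=3412$, we have $\pat=\pat_2$ on permutations. If $a,b_1,\dots,b_q$ are the simple roots of an occurrence of $\pi_q$, with $a$ at the center, then by \eqref{eqn:roots} the cell consists of the $q+2$ terms of the \emph{cell relation}
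\begin{equation}\label{eqn:cell}
a+a'=(a+b_1)+\cdots+(a+b_q),\qquad\text{where } a'=(q-1)a+b_1+\cdots+b_q.
\end{equation}
The cell spans $X$, so this is its only linear relation up to scaling. In particular, every proper subset of a cell is linearly independent.

\begin{defn}
The \emph{incidence graph} of $w$ is the bipartite graph that joins each cell of $w$ to the inversions it contains.
\end{defn}

\begin{ex}
The cells of $35412$ come from $541$, $542$, $3512$, and $3412$. The last two share the inversions $31$ and $32$, so the incidence graph has a cycle.
\end{ex}

\section{The main theorems}\label{section:main}

A few values suggest how the statistics $\pat_d$ determine $\rep$.
$$\begin{array}{c|c|c|c|c}
w&\rep(w)&\pat_2(w)&\pat_3(w)&\pat_4(w)\\ \hline
35412&3&4&1&0\\
54321&6&10&5&1\\
345612&3&6&4&1\\
456123&4&9&6&1\\
563412&7&11&6&2
\end{array}$$

\begin{thm}\label{thm:formula}
Let $w$ be a permutation, and let $d\ge2$ and $k\ge1$.
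\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item We have $\rep(w)=\pat_2(w)-\pat_3(w)+\pat_4(w)-\cdots$.
\item We have $\tail_d(w)\ge0$, with equality if and only if $w$ avoids $\Phi_d$.
\item We have $\tail_d(w)\ge k$ if and only if $w$ contains a pattern $p$ of size at most $(d+2)k$ with $\tail_d(p)\ge k$. This bound on the size is optimal for all $d$ and $k$.
\end{enumerate}
\end{thm}

By part (a), $\gap(w)=\tail_3(w)$. Thus part (b) for $d=3$ is the main theorem of \cite{repetition}. For $d=4$ it gives the reverse bound
$$\rep(w)\ \ge\ [321](w)+[3412](w)-\sum_{\phi\in\Phi}[\phi](w),$$
with equality exactly when $w$ avoids $\Phi_4$.

For the second theorem, let $\Psi$ be the set of elements of the Weyl groups of types $D_4$ and $D_5$ whose incidence graphs have a cycle.

\begin{thm}\label{thm:ADE}
Let $w$ be an element of a finite simply laced Weyl group. Then
$$\rep(w)\le\pat(w),$$
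and the following statements are equivalent:
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\rep(w)=\pat(w)$;
\item the incidence graph of $w$ is a forest;
\item $w$ avoids every pattern in $\Phi\cup\Psi$.
\end{enumerate}
Moreover, for each $k\ge1$, we have $\gap(w)\ge k$ if and only if $w$ contains a pattern $p$ of rank at most $5k$ with $\gap(p)\ge k$. This bound on the rank is optimal.
\end{thm}

For permutations, the equivalence of (i) and (ii) also follows from the known description of graphs whose induced cycles are linearly independent \cite{bgz,gurvich,speyer}. In types $D$ and $E$ an inversion set need not be the edge set of a graph, and we use a rigidity property of inversion sets instead.

\section{Preliminaries for proving the main theorems}\label{section:preliminaries}

The first subsection serves Theorem~\ref{thm:formula}, and the other four serve Theorem~\ref{thm:ADE}.

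\subsection{A chain complex for a permutation}

Fix $w\in\Sym_n$. A \emph{noninversion} is a pair of positions $i<j$ with $w(i)<w(j)$. Given a set $I$ of positions, each noninversion in $I$ lies within one skew component of $w|_I$. Let $\cE_I$ be the space of functions on the noninversions in $I$ that are constant on each skew component. Its dimension is $\sk(w|_I)$.

Deleting a position can split skew components but cannot merge them, so restriction defines maps $\cE_I\to\cE_{I\setminus k}$. With the usual simplicial signs, these make the spaces $\cE_d=\bigoplus_{|I|=d+2}\cE_I$, for $d\ge0$, into a chain complex $(\cE,\partial)$.

\begin{slem}\label{lem:E}
The homology of $\cE$ vanishes in positive degrees, and has dimension $n-1-|\supp(w)|$ in degree $0$.
\end{slem}

\begin{proof}
For a noninversion $(i,j)$, set
$$Q(i,j)=\{k<i:w(k)>w(j)\}\cup\{k>i:w(k)<w(j)\}.$$
The pattern $w|_I$ has a skew component that starts at position $i$ and has its largest entry at position $j$ if and only if $\{i,j\}\subseteq I\subseteq\{i,j\}\cup Q(i,j)$. In that case, let $e(i,j,I)\in\cE_I$ be the indicator function of the component. A skew component with at least two entries does not start with its largest entry, so these vectors form a basis of $\cE$.

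The restriction of $e(i,j,I)$ to $I\setminus k$ is a sum of distinct vectors $e(i',j',I\setminus k)$ with $i'\ge i$ and $w(j')\le w(j)$. The term with $(i',j')=(i,j)$ is present exactly when $k\notin\{i,j\}$. We may therefore filter $\cE$ by the value of $i-w(j)$. The associated graded complex is the direct sum, over all noninversions, of the augmented chain complex of the simplex on $Q(i,j)$, with the empty face in degree $0$.

Such a summand is exact unless $Q(i,j)$ is empty, when it is a single line in degree $0$. This happens exactly when $w$ preserves $\{1,\dots,i\}$ and $w(j)=i+1$, and hence once for each $s_i\notin\supp(w)$.
\end{proof}

\begin{sprop}\label{prop:complex}
There is a chain complex $\cP(w)$ with these properties.
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item Its homology vanishes in positive degrees, and has dimension $n-|\supp(w)|$ in degree $0$.
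\item The space $\cP_d(w)$ has a basis of size $\pat_d(w)$, each member of which is attached to an occurrence of a pattern in $\Phi_d$.
\item The basis elements attached to subsets of a set $L$ of positions span a subcomplex isomorphic to $\cP(w|_L)$.
\end{enumerate}
\end{sprop}

\begin{proof}
Let $\cA$ be the chain complex of the simplex on $\{1,\dots,n\}$, so that $\cA_d$ has the $(d+1)$-subsets as a basis. Define $\iota:\cA_d\to\cE_{d-1}$ by sending $I$ to the constant function $1$ in $\cE_I$. This map commutes with $\partial$, and $\iota I=0$ exactly when $w|_I$ is decreasing. Form the complex
$$\cT_d=\cA_d\oplus\cE_d,\qquad \partial(a,e)=(\partial a,\ \iota a-\partial e).$$
Up to the sign of the differential, $\cE$ is a subcomplex of $\cT$ with quotient $\cA$. By Lemma~\ref{lem:E}, the homology of $\cT$ is as in (a).

Consider the vectors $(I,0)$ and $\partial(I,0)$, for all $I$ such that $w|_I$ is not decreasing. They are linearly independent, because the vectors $\iota I$ are. They therefore span an exact subcomplex. Let $\cP(w)$ be the quotient by this subcomplex, so that (a) holds.

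As a basis of $\cP_d(w)$, take the decreasing $(d+1)$-subsets together with, for each $(d+2)$-subset $I$, the indicator functions in $\cE_I$ of all skew components of size at least two except the first of them. This proves (b). The construction on subsets of $L$ is the construction for $w|_L$, with the same basis, which proves (c).
\end{proof}

\subsection{Relations among inversions}

For the rest of this section, $w$ lies in a finite simply laced Weyl group. Let $F(w)\subseteq\Q^{N(w)}$ be the space of linear relations among the inversions of $w$. For a permutation this is the cycle space of the inversion graph, which is used (with coefficients modulo $2$) in \cite{tenner-vatter}. The idea of generating a relation space from small flats is familiar from hyperplane arrangements \cite{brandt-terao}.

Let $w=r_1\cdots r_\ell$ be reduced, with roots $\beta_k$ as in \eqref{eqn:roots}. For a simple reflection $t\ne r_k$,
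\begin{equation}\label{eqn:telescope}
r_1\cdots r_k\alpha_t-r_1\cdots r_{k-1}\alpha_t=
\begin{cases}\beta_k&\text{if $r_k$ is adjacent to $t$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
If $i<j$ are consecutive appearances of $t$, then summing \eqref{eqn:telescope} over $i<k<j$ gives the well-known \emph{mesh relation}
\begin{equation}\label{eqn:mesh}
\beta_i+\beta_j=\sum_{\substack{i<k<j\\ r_k\text{ adjacent to }t}}\beta_k.
\end{equation}

\begin{slem}\label{lem:mesh}
The span of $N(w)$ has basis $\{\alpha_s:s\in\supp(w)\}$. The space $F(w)$ has dimension $\rep(w)$, and the mesh relations form a basis of it.
\end{slem}

\begin{proof}
Every $\beta_k$ is a combination of the listed simple roots. At the first appearance of $s$, it equals $\alpha_s$ plus a combination of the simple roots of earlier letters. This gives the span, and hence $\dim F(w)$. There are $\rep(w)$ mesh relations, and they are independent because their largest indices $j$ are distinct.
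\end{proof}

In a sum of positive roots, to \emph{merge} two terms with inner product $-1$ is to replace them by their sum. If the two terms are inversions, then so is their sum, and the three roots form a cell.

\begin{sprop}\label{prop:span}
The cell relations span $F(w)$.
\end{sprop}

\begin{proof}
We work modulo cell relations. Take a mesh relation and merge terms on its right side for as long as possible. The result is $x+y=z_1+\cdots+z_q$, with $x\ne y$ and all $(z_k,z_l)\ge0$. Then $2q\le|x+y|^2\le6$. It therefore suffices to treat equations between a sum of at most two inversions and a sum of at most three, with repeated terms allowed.

We induct on the number of terms. Each of the following moves shortens such an equation, lengthens neither side, and changes it by at most a cell relation:
\begin{itemize}
\item cancel a term common to both sides;
\item merge two terms on the same side;
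\item if $\beta$ and $\gamma$ are on opposite sides and $\beta-\gamma\in N(w)$, delete $\gamma$ and replace $\beta$ by $\beta-\gamma$.
\end{itemize}
Suppose that the equation is nonempty and no move applies. We show that it is a cell relation.

If the left side had one term, then comparing lengths would give $q=1$, and we could cancel. So the equation is $x+y=z_1+\cdots+z_q$, with $(x,y)\ge0$. Pairing with $x$ or $y$ gives $2+(x,y)\le q$, while comparing lengths gives $2q\le4+2(x,y)$. Both must be equalities. Thus $q\in\{2,3\}$, the $z_k$ are pairwise orthogonal, and $(x,z_k)=(y,z_k)=1$. The differences $z_k-x$ and $z_k-y$ are roots lying outside $\pm N(w)$.

We claim that, after relabeling, all $z_k-x$ are positive. Let $q=2$, so that $z_1-x=y-z_2$ and $z_2-x=y-z_1$. If both are negative, exchange $x$ and $y$. If only $z_2-x$, say, is negative, exchange the two sides and let $z_2$ play the role of $x$. Now let $q=3$. For $\{k,l,m\}=\{1,2,3\}$ we have $(x-z_k)+(y-z_l)=z_m\in N(w)$. The two summands cannot both be negative, nor both lie in $R^+\setminus N(w)$, so their signs are opposite. Hence the three roots $x-z_k$ have one sign and the three roots $y-z_k$ have the other. The claim follows.

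Set $b_k=z_k-x$. Then $(x,b_k)=-1$, and the $b_k$ are pairwise orthogonal. So $x,b_1,\dots,b_q$ generate a root system of type $A_3$ or $D_4$ in their span $X$. No simply laced system of the same rank has more roots, so these positive roots are the simple roots of $R\cap X$. The positive roots in $X$ that are not terms of our equation are the $b_k$ and, when $q=3$, the roots $y-z_m$ and $(y-z_3)+b_3$. None of these is an inversion. Thus $w|_X=\pi_q$.
\end{proof}

The cells of $w|_X$ are the cells of $w$ contained in $X$. Proposition~\ref{prop:span} therefore shows that the relations among $N(w)\cap X$ are spanned by the relations of cells in $X$.

\subsection{Removing the first letter}

The following notation holds until the end of Section~\ref{section:preliminaries}. Write $w=sw'$ with $s\in S$ and $\ell(w')=\ell(w)-1$, and set $\alpha=\alpha_s$. Then
$$N(w)=\{\alpha\}\sqcup sN(w').$$
An \emph{old cell} is a set $sC'$, where $C'$ is a cell of $w'$.

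\begin{slem}\label{lem:split}
Every cell of $w$ not containing $\alpha$ is an old cell. Every other old cell equals $(C_1\cup C_2)\setminus\{\alpha\}$ for some cells $C_1,C_2$ of $w$ with $C_1\cap C_2=\{\alpha\}$.
\end{slem}

\begin{proof}
If a flat $X$ does not contain $\alpha$, then $s$ carries $R^+\cap X$ to $R^+\cap sX$ and identifies $w|_X$ with $w'|_{sX}$. It remains to consider a cell $C'$ of $w'$ whose span $X$ contains $\alpha$.

Here $\alpha$ is a simple root of $R\cap X$ and is not in $C'$. In the notation of \eqref{eqn:cell}, we thus have $q\ge2$ and, say, $\alpha=b_1$. Then
$$\alpha+s(a+b_1)=sa\qquad\text{and}\qquad\alpha+sa'=\sum_{k\ge2}s(a+b_k).$$
Let $C_1$ and $C_2$ be the sets of terms of these two equations. We have $N(w)\cap X=sC'\cup\{\alpha\}$, and proper subsets of $sC'$ are independent. So the span of $C_i$ contains no other inversion, and the displayed relation is the only one among $C_i$, up to scaling. By Proposition~\ref{prop:span}, each $C_i$ is a cell.
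\end{proof}

To describe the cells containing $\alpha$, let $\omega(\eta)$ be the coefficient of $\alpha$ when $\eta\in V$ is written in simple roots, and set
$$Y=\{b\in R^+:(\alpha,b)=-1\},\qquad\cB=\{\beta\in N(w'):\omega(\beta)\ge1\}.$$
A root $b$ with $\omega(b)=0$ and $(\alpha,b)=-1$ is necessarily positive, and so lies in $Y$. Also
\begin{equation}\label{eqn:Y}
(b,b')\ge0\quad\text{for all }b,b'\in Y,
\end{equation}
since otherwise $\alpha+b+b'$ would have length $0$.

\begin{sdefn}
A \emph{star} is a nonempty set $K\subseteq Y$ of pairwise orthogonal roots. Its \emph{top} is the root $\alpha+\sum K$, and $X_K$ denotes the span of $\{\alpha\}\cup K$. A star is \emph{heavy} if its top lies in $\cB$.
\end{sdefn}

The top of $K$ has inner product $1$ with each member of $K$, and $2-|K|$ with $\alpha$. In particular $|K|\le3$. As in the proof of Proposition~\ref{prop:span}, the simple roots of $R\cap X_K$ are $\{\alpha\}\cup K$.

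The next lemma is a variant of a decomposition lemma that is checked case by case in \cite{gao-hanni}.

\begin{slem}\label{lem:merge}
If $\beta$ is a root and $\beta-\alpha$ is a nonempty sum of positive roots, then merging for as long as possible produces a star with top $\beta$. In particular, every root $\beta\ne\alpha$ with $\omega(\beta)\ge1$ is the top of a star.
\end{slem}

\begin{proof}
After merging, $\beta=\alpha+b_1+\cdots+b_q$ with all $(b_k,b_l)\ge0$. Since $|\beta|=|\alpha|$,
$$2q\ \ge\ -2\sum_k(\alpha,b_k)\ =\ \Big|\sum_kb_k\Big|^2\ \ge\ 2q.$$
Equality forces $(\alpha,b_k)=-1$ for all $k$, and the $b_k$ to be pairwise orthogonal.
\end{proof}

\begin{slem}\label{lem:heavy}
Each cell of $w$ containing $\alpha$ spans $X_K$ for some heavy star $K$. Conversely, if $K$ is heavy, then some cell of $w$ containing $\alpha$ lies in $X_K$.
\end{slem}

\begin{proof}
In a cell containing $\alpha$, this root is simple, so we may take $a=\alpha$ in \eqref{eqn:cell}. Then $\{b_1,\dots,b_q\}$ is a star with top $sa'\in N(w')$.

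Conversely, let $K$ be heavy. The sum of the simple roots of $R\cap X_K$ is an inversion of $w'$, so $N(w')\cap X_K$ spans $X_K$ by Lemma~\ref{lem:mesh}. Applying $s$, we find that $\alpha$ is a combination of the other roots in $N(w)\cap X_K$. Now apply Proposition~\ref{prop:span}.
\end{proof}

Finally, write $w'=vu$, where $v$ lies in the subgroup generated by $S\setminus\{s\}$ and $u$ has no left descent in $S\setminus\{s\}$. Then $N(w')=N(v)\sqcup vN(u)$. The function $\omega$ is $v$-invariant, zero on $N(v)$, and positive on $N(u)$. Hence $\cB=vN(u)$. If $\cB$ is nonempty, then $\alpha$ is the unique simple root in $N(u)$.

\subsection{Dependencies among cells}

Let $\partial$ be the linear map that sends each cell of $w$, regarded as a basis vector, to its relation \eqref{eqn:cell} (left side minus right side). Let $Z(w)$ be the kernel of $\partial$. By Lemma~\ref{lem:mesh} and Proposition~\ref{prop:span},
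\begin{equation}\label{eqn:gap}
\dim Z(w)=\gap(w).
\end{equation}
For each flat $X$ we have $Z(w|_X)\subseteq Z(w)$. Call a flat \emph{small} if its dimension is at most $5$.

\begin{slem}\label{lem:linked}
Any two cells containing $\alpha$ are joined by a sequence of cells containing $\alpha$, in which each two consecutive cells lie in a common small flat.
\end{slem}

\begin{proof}
Consider the equivalence relation on heavy stars generated by the pairs $K,K'$ for which $X_K+X_{K'}$ is small. By Lemma~\ref{lem:heavy}, it suffices to show that all heavy stars are equivalent.

First let $K$ and $K'$ have the same top $\beta$, and hence the same size. The flat $X_K$ is spanned by $\alpha$, $\beta$, and all but any one member of $K$. So $X_K+X_{K'}$ is small unless $K$ and $K'$ are disjoint of size $3$. In that case, each of the six roots has inner product $2$ with $\sum K=\sum K'$. By \eqref{eqn:Y}, it is orthogonal to exactly one member of the other star. Write $K=\{b_1,b_2,b_3\}$ and $K'=\{b_1',b_2',b_3'\}$ with $(b_i,b_i')=0$, and set
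$$c_i=\beta-\alpha-b_i-b_i'.$$
Then $|c_i|^2=2$, $(c_i,\alpha)=-1$, and $(c_i,b_i)=(c_i,b_i')=0$. Since $c_1+c_2+c_3=\sum K$, some $c_i$ is positive. The star $\{b_i,b_i',c_i\}$ has top $\beta$ and meets both $K$ and $K'$. Thus heavy stars with the same top are equivalent.

Next let $\beta,\beta'\in\cB$ differ by a root, say with $\beta-\beta'$ positive, and let $K'$ have top $\beta'$. Merging in $\beta-\alpha=\sum K'+(\beta-\beta')$ gives a star with top $\beta$ inside the small flat $X_{K'}+\Q(\beta-\beta')$. So stars with tops $\beta$ and $\beta'$ are equivalent.

It remains to show that $\cB$, or equivalently $N(u)$, is connected when we join elements differing by a root. Let $\gamma\in N(u)\setminus\{\alpha\}$, and choose $r\in S$ with $(\gamma,\alpha_r)=1$. If $r=s$, then $\gamma$ is joined to $\alpha$. Otherwise $\alpha_r\notin N(u)$, so $\gamma-\alpha_r\in N(u)$, and we finish by induction on height.
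\end{proof}

\begin{sprop}\label{prop:small}
The space $Z(w)$ is spanned by the spaces $Z(w|_X)$ with $X$ small.
\end{sprop}

\begin{proof}
Let $Z_0(w)$ be the span of these spaces. We induct on $\ell(w)$, the identity being trivial. By Lemma~\ref{lem:split}, we can send each cell $C'$ of $w'$ to a combination $\varphi(C')$ of one or two cells of $w$ in the span of $sC'$, in such a way that $\partial\varphi=s\partial$. The linear map $\varphi$ carries $Z_0(w')$ into $Z_0(w)$, and its image includes every cell not containing $\alpha$.

Let $z\in Z(w)$. The coefficient of $\alpha$ in $\partial C$ is $1$ for every cell $C$ containing $\alpha$, so the coefficients of these cells in $z$ sum to zero. By Lemma~\ref{lem:linked}, their contribution to $z$ is a combination of differences $C_1-C_2$, where $C_1$ and $C_2$ contain $\alpha$ and lie in a small flat $X=sX$.

For such a difference, $\partial(C_1-C_2)$ is a relation among $s(N(w')\cap X)$. By Proposition~\ref{prop:span}, it equals $\partial\varphi(y)$ for a combination $y$ of cells of $w'$ in $X$. Hence $C_1-C_2-\varphi(y)\in Z(w|_X)$.

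It follows that $z\equiv\varphi(z')$ modulo $Z_0(w)$, for some $z'$. Then $\partial z'=0$, so $z'\in Z_0(w')$ by induction, and $z\in Z_0(w)$.
\end{proof}

\subsection{Rigidity}

We now show that the cells determine the relations among the inversions, up to rescaling each inversion. The main step is the following.

\begin{slem}\label{lem:intersection}
Suppose that $\cB\ne\emptyset$, and that $\xi\in X_K$ for every heavy star $K$. Then there is a linear map $T:V\to V$ with $T\alpha=\xi$, for which every root of $N(w')$ is an eigenvector.
\end{slem}

\begin{proof}
Since a scalar may be added to $T$, we can assume that $\omega(\xi)=0$. A \emph{branch} is a component $H$ of the Dynkin diagram on $S\setminus\{s\}$. It contains at most one neighbor of $s$. Let $V_H$ be the span of its simple roots, and let $\eta_H$ be the component of a vector $\eta$ in the decomposition $V=\Q\alpha\oplus\bigoplus_HV_H$. Call $H$ \emph{active} if $\xi_H\ne0$, and set $\sigma_H=(v\alpha)_H$.

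\medskip
\emph{Step 1. If $H$ is active, then $\xi_H$ is a multiple of $\sigma_H$, and $\beta_H=\sigma_H$ for every $\beta\in\cB$ with $\omega(\beta)=1$.}

Let $K$ be a star whose top is such a $\beta$. Each member of $K$ lies in the span of one branch, and $\xi=\sum_{b\in K}c_bb$ for some scalars $c_b$. Suppose that $b,b'\in K\cap V_H$ are distinct. Both have coefficient $1$ on $\alpha_t$, where $t$ is the neighbor of $s$ in $H$.

A root in $V_H$ with this coefficient, other than $\alpha_t$, has positive inner product with some $\alpha_r$, $r\in H\setminus\{t\}$. By induction on height, $b$ and $b'$ are both conjugate to $\alpha_t$ under the group generated by $H\setminus\{t\}$. Distinct conjugate vectors do not lie in a common closed chamber. So this group has a root $\rho$ with $(\rho,b)=1$ and $(\rho,b')=-1$, and it satisfies $(\rho,\alpha)=0$.

Replace $b,b'$ in $K$ by $b-\rho,\,b'+\rho\in Y$. The sum is unchanged and has squared length $2|K|$, so by \eqref{eqn:Y} the result is again a star $K'$ with top $\beta$. The flat $X_{K'}$ is orthogonal to $b-b'$. Since it contains $\xi$, we get $c_b=c_{b'}$.

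Thus $\xi_H$ is a multiple of $\beta_H$. As $\beta$ varies, the vectors $\beta_H$ are positive rational multiples of one another, with squared lengths in $\{2,4,6\}$. They are therefore equal, and one choice of $\beta$ is $v\alpha$.

\medskip
\emph{Step 2. If $H$ is active, then $\supp(u)\cap H=\emptyset$.}

Suppose not, and write $\sigma=\sigma_H$. In a reduced decomposition of $u$, let $t$ be the first letter from $H$, and let $u_1$ be the product of the preceding letters. Since $t$ is not a left descent of $u$, it is adjacent to $s$, and $s$ appears in $u_1$. By \eqref{eqn:telescope} and Lemma~\ref{lem:merge}, applied with $\alpha_t$ in place of $\alpha$,
$$u_1\alpha_t=\alpha_t+\rho_1+\cdots+\rho_p,$$
where $1\le p\le3$, the $\rho_i\in N(u_1)$ are pairwise orthogonal, and $(\alpha_t,\rho_i)=-1$. As $(\rho_i)_H=0$, the last condition says that $\omega(\rho_i)=1$. Applying $v$ gives
$$\beta=\tau+\gamma_1+\cdots+\gamma_p,$$
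with $\beta,\gamma_i\in\cB$ and a root $\tau\in V_H$. By Step 1, $(\gamma_i)_H=\sigma$, so $(\tau,\alpha+\sigma)=(\tau,\gamma_i)=-1$. If $p=1$, then $\omega(\beta)=1$ and $\beta_H=\sigma+\tau$, contradicting Step 1. Hence $p\ge2$.

Choose stars with tops $\gamma_1$ and $\gamma_2$. By Step 1, we may take them to be $L\sqcup L_1$ and $L\sqcup L_2$, where the common part $L$ consists of their members in active branches. Then
$$0=(\gamma_1,\gamma_2)=2-|L_1|-|L_2|+\Big(\sum L_1,\sum L_2\Big).$$
If $|L|\ge2$, then $|L_i|\le1$, and \eqref{eqn:Y} forces $L_1$ and $L_2$ to be orthogonal singletons. This would make $L\cup L_1\cup L_2$ a star with at least four members. So $L=\{\sigma\}$, and $\xi$ is a nonzero multiple of the root $\sigma$.

For every heavy star $K$, it follows that $\sigma$ is a positive root in $X_K$ with $\omega(\sigma)=0$. The simple roots there are $\{\alpha\}\cup K$, and the members of $K$ are orthogonal. Therefore
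\begin{equation}\label{eqn:sigma}
\sigma\text{ belongs to every heavy star.}
\end{equation}
In particular $(\sigma,\beta)=(\sigma,\gamma_i)=1$. This gives $(\sigma,\tau)=1-p$, and so $(\alpha,\tau)=p-2$.

We next find $b\in Y$ with $(b,\sigma)=(b,\beta)=1$ and $\omega(\beta-b)=2$. If $p=2$, then $(\tau,\beta)=0$, and $b=\sigma+\tau$ works. If $p=3$, then $\beta\ne\alpha+\sigma$, so by \eqref{eqn:sigma} a star with top $\beta$ has at least two members. Thus $0\ge(\alpha,\beta)=1+\sum_i(\alpha,\gamma_i)$. Some $\gamma_i$ therefore lies in $Y$, and $b=\gamma_i$ works.

By Lemma~\ref{lem:merge}, the root $\beta-b$ is the top of a star $K$. We have $(b,\sum K)=(b,\beta-b-\alpha)=0$, so by \eqref{eqn:Y} the set $K\cup\{b\}$ is a star with top $\beta$. It cannot contain $\sigma$, because $(b,\sigma)=1$. This contradicts \eqref{eqn:sigma}.

\medskip
\emph{Step 3. Construction of $T$.}

Let $H$ be active, and let $V'$ be the span of the simple roots outside $H$. The element $v$ preserves the span of each branch, so $V=V_H\oplus vV'$. Each root of $N(v)$ lies in one of these two summands, and $vN(u)\subseteq vV'$ by Step 2. Hence the projection onto $V_H$ along $vV'$ has every root of $N(w')$ as an eigenvector. It kills $v\alpha$ and the spans of the other branches, so it sends $\alpha$ to $-\sigma_H$. By Step 1, a linear combination of these projections sends $\alpha$ to $\xi$.
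\end{proof}

\begin{sprop}\label{prop:rigid}
For each cell $C$ of $w$, let $f_C\in\Q^{N(w)}$ be a vector with support exactly $C$. If the span $G$ of these vectors has dimension at most $\rep(w)$, then $G$ is the image of $F(w)$ under an invertible diagonal map.
\end{sprop}

\begin{proof}
We induct on $\ell(w)$. If no cell contains $\alpha$, then the cells are the old cells and $\rep(w)=\rep(w')$, so the inductive hypothesis applies directly.

Suppose that some cell contains $\alpha$. Let $F'\subset F(w)$ and $G'\subset G$ be the hyperplanes on which the $\alpha$-coordinate vanishes. Then $\dim G'\le\dim F'=\rep(w')$. By Lemma~\ref{lem:split}, each old cell is the support of a vector in $G'$. By induction and comparison of dimensions, we may rescale coordinates so that $G'=F'$.

Normalize so that $f_C(\alpha)=1$ whenever $\alpha\in C$. Differences of these vectors lie in $F'$, so
$$\xi=-\sum_{\beta\in C\setminus\{\alpha\}}f_C(\beta)\,\beta$$
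is the same for all such $C$. By Lemma~\ref{lem:heavy}, $\xi$ lies in $X_K$ for every heavy $K$, and so does $-s\xi$. Apply Lemma~\ref{lem:intersection} to $-s\xi$ and conjugate by $s$. We obtain a linear map $T$ and scalars $\lambda_\beta$ with $T\alpha=\xi$ and $T\beta=\lambda_\beta\beta$ for all $\beta\in N(w)\setminus\{\alpha\}$.

Fix a cell $C$ containing $\alpha$, and apply $T$ to its cell relation. Since $C\setminus\{\alpha\}$ is independent, we get $f_C(\beta)=\lambda_\beta\cdot(\partial C)(\beta)$ for $\beta\in C\setminus\{\alpha\}$. In particular, these $\lambda_\beta$ are nonzero.

Consider the diagonal map that multiplies the $\beta$-coordinate by $\lambda_\beta$ when $\beta\ne\alpha$ and $\lambda_\beta\ne0$, and fixes the other coordinates. It sends $\partial C$ to $f_C$. It also preserves $F'$, because a relation among eigenvectors splits into relations within the eigenspaces. So it carries $F(w)=F'+\Q\,\partial C$ onto $F'+\Q f_C=G$.
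\end{proof}

\section{Proofs of the main theorems}\label{section:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Let $w\in\Sym_n$. The Euler characteristic of the complex in Proposition~\ref{prop:complex} gives
$$n-|\supp(w)|=n-\ell(w)+\tail_2(w),$$
which is (a).

By exactness, $\tail_d(w)$ is the rank of the differential $\cP_d(w)\to\cP_{d-1}(w)$. It is therefore nonnegative, and it vanishes if $w$ avoids $\Phi_d$. By Proposition~\ref{prop:complex}(c), $\tail_d(p)\le\tail_d(w)$ whenever $w$ contains $p$. If $p\in\Phi_d$, then $\pat_e(p)=0$ for all $e>d$, so $\tail_d(p)=\pat_d(p)>0$. This proves (b), and the ``if'' part of (c).

If $\tail_d(w)\ge k$, choose $k$ basis elements of $\cP_d(w)$ with independent images. The union $L$ of their occurrences has at most $(d+2)k$ positions, and $\tail_d(w|_L)\ge k$.

For optimality, $\tail_d$ equals $1$ on $34\cdots(d+2)12$ and vanishes on its proper patterns. It is additive under direct sums, because the patterns that it counts are sum indecomposable. So the direct sum of $k$ copies of this permutation has $\tail_d=k$, while all of its proper patterns have $\tail_d<k$.
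\end{proof}

The following example will show that the rank in Theorem~\ref{thm:ADE} is optimal. It also shows that both types are needed in $\Psi$.

\begin{ex}\label{ex:D}
Label $D_5$ so that $s_3$ is adjacent to $s_1,s_2,s_4$, and $s_4$ is adjacent to $s_5$. For the element $s_4s_3s_1s_2s_3s_4$ of type $D_4$, the mesh relations give
$$\beta_1+\beta_6=\beta_2+\beta_5,\qquad\beta_2+\beta_5=\beta_3+\beta_4,\qquad\beta_1+\beta_6=\beta_3+\beta_4.$$
For the element $s_3s_1s_2s_4s_3s_5s_4$ of type $D_5$, they give
$$\beta_1+\beta_5=\beta_2+\beta_3+\beta_4,\qquad\beta_4+\beta_7=\beta_5+\beta_6,\qquad\beta_1+\beta_7=\beta_2+\beta_3+\beta_6.$$
In both cases $\rep=2$, the inversions span the whole space, and every inversion appears in a relation. So a proper flat carries at most one relation up to scaling, and every proper pattern has gap $0$. Each displayed relation lies in a proper flat, and hence is a cell relation by Proposition~\ref{prop:span}. Every relation that is not a multiple of one of these involves all of the inversions. Thus both elements have three cells, and gap $1$.
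\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:ADE}]
Equation~\eqref{eqn:gap} proves the inequality, and shows that $\gap(w|_X)\le\gap(w)$ for every flat $X$.

Suppose that the incidence graph is a forest. Any nonempty family of cells, together with their inversions, forms a subforest. A leaf of it is an inversion lying in just one cell of the family. So the cell relations are independent, and (ii) implies (i).

Suppose that (i) holds and the incidence graph has a cycle, containing an edge $(C_0,\beta_0)$. Set $f_C=\partial C$ for every cell, except that the $\beta_0$-coordinate of $f_{C_0}$ is doubled. There are only $\rep(w)$ cells, so Proposition~\ref{prop:rigid} applies. It gives nonzero scalars $\lambda_\beta$ such that multiplying coordinates by them carries each $f_C$ into $F(w)$, and hence to a multiple $\mu_C\,\partial C$. Then $\lambda_\beta=\mu_C$ for every edge $(C,\beta)$ other than $(C_0,\beta_0)$, while $2\lambda_{\beta_0}=\mu_{C_0}$. Following the rest of the cycle gives $\lambda_{\beta_0}=\mu_{C_0}$, a contradiction. Thus (i) implies (ii).

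If $\gap(w)\ge k$, then by Proposition~\ref{prop:small} we can choose $k$ independent elements of $Z(w)$, each coming from a small flat. The sum $X$ of these flats has dimension at most $5k$, and $\gap(w|_X)\ge k$. The product of $k$ copies of the $D_5$ element in Example~\ref{ex:D}, in type $(D_5)^k$, shows that $5k$ is optimal.

Finally, the gap is additive over the irreducible components of a root system. So $\gap(w)>0$ if and only if $w$ has a pattern of positive gap in an irreducible system of rank at most $5$. Such a system has type $A$, $D_4$, or $D_5$. In type $A$, positive gap means containing a member of $\Phi$, by Theorem~\ref{thm:formula}. In the other two types it means belonging to $\Psi$, by the equivalence of (i) and (ii). Hence (i) and (iii) are equivalent.
\end{proof}

Outside simply laced type, it is not enough to count flats. For example, the longest element of $B_2$ has two repeated letters, but only one flat on which its inversions are dependent. A suitable count comes from folding.

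Let $\Gamma$ be a group of automorphisms of the Dynkin diagram of $W$, with no two adjacent nodes in the same orbit. The fixed subgroup $W^\Gamma$ is a Coxeter group whose generators are the products of the simple reflections in each orbit, and its reduced decompositions expand to reduced decompositions in $W$ \cite[Appendix]{lusztig}. Write $\rep^\Gamma$ for the number of repeated letters in these generators. Types $A_{2n-1}$, $E_6$, and $D_4$ fold to $B_n$, $F_4$, and $G_2$, so every finite Weyl group has the form $W^\Gamma$.

\begin{cor}
For $w\in W^\Gamma$, the number $\rep^\Gamma(w)$ is at most the number of $\Gamma$-orbits of cells of $w$.

In particular, let $w$ be a signed permutation, viewed as a permutation of $\{\pm1,\dots,\pm n\}$. Its number of repeated letters in type $B_n$ is at most its number of $321$- and $3412$-patterns, counted up to negation. Equality holds if and only if every occurrence in $w$ of a pattern in $\Phi$ is an occurrence of $4321$ at positions of the form $\{\pm i,\pm j\}$.
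\end{cor}

\begin{proof}
The sequence
$$0\to Z(w)\to\Q^{\{\text{cells of }w\}}\to\Q^{N(w)}\to\operatorname{span}\{\alpha_s:s\in\supp(w)\}\to0$$
is exact and $\Gamma$-equivariant, and $\Gamma$ permutes the natural bases of its last three spaces. By \eqref{eqn:roots}, the orbits on $N(w)$ correspond to the letters of a reduced decomposition in $W^\Gamma$. The orbits on $\supp(w)$ correspond to its distinct letters. Taking invariants, the number of orbits of cells is $\rep^\Gamma(w)+\dim Z(w)^\Gamma$.

For a signed permutation, $\Gamma$ is generated by negation $\nu$. In Proposition~\ref{prop:complex}, the map $\cP_1\to\cP_0$ is the boundary map of the inversion graph, and each basis element of $\cP_2$ maps to a nonzero multiple of its cell relation. By exactness, $Z(w)$ is spanned by one nonzero vector $z_I$ for each occurrence $I$ of a pattern in $\Phi$. The cells appearing in $z_I$ use every position of $I$, because the proper patterns of $w|_I$ avoid $\Phi$.

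If $\nu I\ne I$, then $z_I+\nu z_I$ is therefore a nonzero invariant. If $\nu I=I$, then $|I|$ is even, so $w|_I=4321$. This is the longest element of $B_2$, which has two repeated letters and two orbits of cells. By the first paragraph $z_I$ is not invariant, so $\nu z_I=-z_I$. Hence $Z(w)^\Gamma=0$ exactly when $\nu I=I$ for every such $I$.
\end{proof}

The formula for permutations also passes to the affine symmetric group.

\begin{cor}
Parts (a) and (b) of Theorem~\ref{thm:formula} hold for affine permutations of period $n\ge2$, with occurrences counted up to translation by $n$.
\end{cor}

\begin{proof}
For an affine permutation $w$, the length is the number of inversions up to translation, and $s_k\in\supp(w)$ exactly when some inversion has positions $i\le k<j$ \cite[\S8.3]{bjorner-brenti}. Let $w^{(m)}$ be the pattern of $w$ on positions $1,\dots,mn$.

Since $|w(i)-i|$ is bounded, inversions have bounded width. So do occurrences of all patterns in $\bigcup_d\Phi_d$, whose inversion graphs have diameter at most two. Therefore
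$$\rep(w^{(m)})=m\,\rep(w)+O(1)\quad\text{and}\quad\tail_d(w^{(m)})=m\,\tail_d(w)+O(1).$$
Letting $m\to\infty$ proves (a), and shows that $\tail_d(w)\ge0$, with equality if $w$ avoids $\Phi_d$. If $w$ contains $p\in\Phi_d$, then well-separated translates of an occurrence form a direct sum of copies of $p$. Thus $\tail_d(w^{(m)})$ grows at least linearly in $m$, and $\tail_d(w)>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bgz} M.~Barot, C.~Geiss, A.~Zelevinsky, Cluster algebras of finite type and positive symmetrizable matrices, J.~London Math.~Soc. 73 (2006), 545--564.

\bibitem{billey-postnikov} S.~Billey, A.~Postnikov, Smoothness of Schubert varieties via patterns in root subsystems, Adv.~in Appl.~Math. 34 (2005), 447--466.

\bibitem{bjorner-brenti} A.~Bj\"orner, F.~Brenti, Combinatorics of Coxeter Groups, Graduate Texts in Mathematics 231, Springer, New York, 2005.

\bibitem{branden-claesson} P.~Br\"and\'en, A.~Claesson, Mesh patterns and the expansion of permutation statistics as sums of permutation patterns, Electron.~J.~Combin. 18(2) (2011), P5.

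\bibitem{brandt-terao} K.~A.~Brandt, H.~Terao, Free arrangements and relation spaces, Discrete Comput.~Geom. 12 (1994), 49--63.

\bibitem{cdt} I.~Cavey, H.~Dennin, B.~E.~Tenner, Pattern expansions of permutation statistics, arXiv:2601.03918.

\bibitem{daly} D.~Daly, Reduced decompositions with one repetition and permutation pattern avoidance, Graphs Combin. 29 (2013), 173--185.

\bibitem{gao-hanni} Y.~Gao, K.~H\"anni, Boolean elements in the Bruhat order, arXiv:2007.08490.

\bibitem{gurvich} V.~Gurvich, Cyclically orientable graphs, DIMACS Technical Report 2005-08.

\bibitem{humphreys} J.~E.~Humphreys, Reflection Groups and Coxeter Groups, Cambridge University Press, Cambridge, 1990.

\bibitem{lusztig} G.~Lusztig, Hecke Algebras with Unequal Parameters, CRM Monograph Series 18, American Mathematical Society, Providence, 2003.

\bibitem{speyer} D.~E.~Speyer, Cyclically orientable graphs, preprint, 2005.

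\bibitem{patt-bru} B.~E.~Tenner, Pattern avoidance and the Bruhat order, J.~Combin.~Theory Ser.~A 114 (2007), 888--905.

\bibitem{repetition} B.~E.~Tenner, Repetition in reduced decompositions, Adv.~in Appl.~Math. 49 (2012), 1--14.

\bibitem{tenner-vatter} B.~E.~Tenner, V.~Vatter, Cyclomatic numbers and permutations, arXiv:2607.06198.

\end{thebibliography}
\end{document}
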